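\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{fullpage}
\usepackage{mdframed}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\rel}{\mathsf{rel}}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\In}{\mathsf{In}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\run}{\mathcal{R}}

\title{Polylogarithmic Approximation of Qubit Routing\\ on Paths and Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Qubit routing inserts swaps into a quantum circuit so that every two-qubit gate acts on neighboring qubits of a device.
Minimizing the number of swaps is NP-hard already when the device is a path.
We give randomized polynomial-time algorithms that route arbitrary circuits within a polylogarithmic factor of the optimum.
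Let $n$ be the number of qubits and $N$ the number of qubits plus gates.
(1) On a path, with the order of the gates prescribed, we approximate the number of swaps within $O(\sqrt{\log N})$.
(2) On a path, reordering independent gates changes the optimum by a factor of only $O(\log^2 n)$. Hence we approximate the number of swaps of every circuit within $O(\log^2 n\sqrt{\log N})$.
(3) On grids of any fixed dimension, and on lattices such as heavy-hex, we approximate the depth within a polylogarithmic factor, without extra qubits.
\end{abstract}

\section{Introduction}

A quantum device can apply a two-qubit gate only along an edge of its coupling graph.
A compiler must therefore interleave the gates of a circuit with swaps that bring the right qubits together.
This task is called qubit routing.
Its outcome is judged by the number of inserted swaps and by the depth of the resulting circuit.

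Ito, Kakimura, Kamiyama, Kobayashi, and Okamoto~\cite{Ito} proved that minimizing the number of swaps is NP-hard when the coupling graph is a path, the linear nearest neighbor architecture.
They solved two special cases on the path exactly, and asked for algorithms with guarantees on other graphs.
Their work leaves open how close to the optimum a polynomial-time compiler can get on an arbitrary circuit.
We know of no earlier polylogarithmic ratio for either measure, even on a path.

We obtain such ratios for the number of swaps on paths and for the depth on lattices.
Below, $n$ is the number of qubits, $m$ is the number of gates, and $N=n+m$.
\begin{enumerate}
\item On a path with totally ordered gates, which is the NP-hard case of~\cite{Ito}, the number of swaps can be approximated within $O(\sqrt{\log N})$ (Theorem~\ref{thm:chain}).
\item On a path, \emph{every} valid order of the gates of a circuit is within a factor $O(\log^2 n)$ of the best one. This gives the ratio $O(\log^2 n\sqrt{\log N})$ for all circuits (Theorem~\ref{thm:circuit}).
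\item On $d$-dimensional lattices, which include grids and heavy-hex devices, the depth can be approximated within $(\log N)^{O(d)}$ (Theorem~\ref{thm:depth}).
\end{enumerate}
The change of objective in the third result is necessary: on square grids the number of swaps is NP-hard to approximate within $N^{1-\varepsilon}$ (Proposition~\ref{prop:hard}).
All our algorithms run in polynomial time, return a feasible solution, and meet their bounds with high probability.

\paragraph{Problem Formulation}

We use the model of~\cite{Ito}.
Logical qubits are \emph{tokens}, one on each vertex of a connected graph $G$.
A \emph{swap} exchanges the tokens on the ends of an edge.
The \emph{gates} form a poset $P=(S,\preceq)$, and gate $s$ acts on the pair of tokens $\varphi(s)$.
It can be \emph{executed} when these tokens are adjacent and all its predecessors have been executed.

\begin{mdframed}
\noindent\textsc{Qubit Routing}
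\begin{description}
\item[Input.] A graph $G=(V,E)$, a poset $P=(S,\preceq)$, a token set $T$, a map $\varphi\colon S\to\binom T2$, and a bijection $f_0\colon V\to T$.
\item[Question.] Starting from $f_0$, execute all gates with as few swaps as possible.
\end{description}
\end{mdframed}

We write $\opt(P)$ for the minimum, and we assume $n=|V|\ge2$ and $m=|S|\ge1$.
We call $P$ a \emph{circuit order} if any two gates that share a token are comparable.
Every chain is a circuit order.
So is the usual dependency order of a circuit, which is the transitive closure of the orders in which the gates appear on the individual tokens.

In the depth version, $P$ is such a dependency order.
A \emph{schedule} is a sequence of rounds.
Each round chooses a matching of $G$ and performs a swap or a gate on each of its edges.
The predecessors of a gate must be executed in earlier rounds.

\begin{mdframed}
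\noindent\textsc{Minimum-Depth Qubit Routing}
\begin{description}
\item[Input.] As above, where $P$ is the dependency order of a circuit.
\item[Question.] Starting from $f_0$, execute all gates in as few rounds as possible.
\end{description}
\end{mdframed}

\paragraph{Related Work}

Since its formulation by Siraichi et al.~\cite{Siraichi}, qubit routing has been attacked mostly by heuristics~\cite{Cowtan,Li} and by exact methods such as integer programming~\cite{Nannicini}.
Its parameterized complexity is studied in~\cite{Ito,Zhu}.
Yuan and Zhang~\cite{Yuan} determined the depth overhead of a coupling graph in the worst case over circuits.
We compare instead with the optimum for the given circuit.

The closest earlier approximation algorithms concern \emph{dynamic minimum linear arrangement}.
There a sequence of pairs is served on a path, a swap costs one, and each pair costs its current distance.
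Olver et al.~\cite{Olver} obtained the ratio $O(\log^2n)$, and Bienkowski and Even~\cite{BE} improved it to $O(\log n\log\log n)$.
That objective charges even for adjacent pairs.
For qubit routing these algorithms therefore incur an error proportional to $m$, which can be far larger than the optimum.
They also need the order of the gates to be fixed.
Our first result improves their ratio to $O(\sqrt{\log n})$ (Corollary~\ref{cor:dmla}).

We build on several known ideas.
Dropping transitivity from an ordering problem to obtain parity equations comes from work on level planarity~\cite{Randerath,BRS}.
QuickSort on tournaments is due to Ailon, Charikar, and Newman~\cite{ACN}; we need to prove that it is stable under changes of the tournament.
Lemma~\ref{lem:retract} is a directed analogue of rounding for $0$-extension~\cite{CKR}, and it uses exponential clocks~\cite{BNS}.
Lemma~\ref{lem:embed} follows Feige's approach to bandwidth~\cite{Feige}, which Vempala~\cite{Vempala} extended to static grid layouts, with coordinates in the style of Rao~\cite{Rao}.

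\section{Approximation: Paths and Chains}\label{sec:chain}

Throughout this section, $G$ is a path and $P$ is a chain $\sigma=(s_1,\dots,s_m)$.

\begin{theorem}\label{thm:chain}
\textsc{Qubit Routing} has an $O(\sqrt{\log N})$-approximation algorithm when $G$ is a path and $P$ is a chain.
\end{theorem}

We regard a token placement as a linear order on $T$, and a linear order as the tournament in which $u\to v$ if $u$ precedes $v$.
For two tournaments, $\delta(D,D')$ is the number of pairs of common elements that they orient differently.
For two placements, this is the least number of swaps that turns one into the other.
Tokens $u,v$ are \emph{twins} in $D$ if every other token $w$ has $w\to u$ exactly when $w\to v$.
In a linear order, twins are the same as neighbors.

A \emph{relaxed solution} is a sequence of tournaments $D_0=f_0,D_1,\dots,D_m$ in which the tokens of $s_i$ are twins in $D_i$.
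Its cost is $\sum_i\delta(D_{i-1},D_i)$, and $\rel(\sigma)$ is the least cost.
Clearly $\rel(\sigma)\le\opt(\sigma)$.

In \textsc{Min UnCut} we are given equations $x=y$ and $x\ne y$ on $\nu$ Boolean variables, and we minimize the number of violated equations.
It has a randomized $O(\sqrt{\log\nu})$-approximation algorithm~\cite{ACMM}.

\begin{lemma}\label{lem:uncut}
We can find a relaxed solution of cost $O(\sqrt{\log N})\cdot\rel(\sigma)$.
\end{lemma}

\begin{proof}
Use one variable for the orientation of each pair in each $D_i$ with $i\ge1$.
If $\varphi(s_i)=\{u,v\}$, the twin condition identifies, up to negation, the variables of $\{u,w\}$ and $\{v,w\}$ in $D_i$ for each $w\ne u,v$.
We eliminate one variable from each of these disjoint couples.
The cost is then the number of violated equations of the form ``this pair has the same orientation in $D_{i-1}$ and $D_i$.''
Replace the constants $0$ and $1$ that describe $D_0$ by a new variable $z$ and its negation.
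Complementing all variables does not change the cost, so we may assume $z=0$.
This is a \textsc{Min UnCut} instance with $O(n^2m)$ variables.
\end{proof}

To round, draw a uniformly random \emph{priority order} on $T$.
Let $\In(p)$ and $\Out(p)$ be the in- and out-neighborhoods of $p$ in $D$, and let $\circ$ denote concatenation.
Let $Q_D(\emptyset)$ be the empty order.
For nonempty $X\subseteq T$, let the \emph{pivot} $p$ be the first token of $X$ in the priority order, and put
\[
Q_D(X)=Q_D(X\cap\In(p))\circ p\circ Q_D(X\cap\Out(p)).
\]
All calls use the same priority order, also for different tournaments.

\begin{proposition}\label{prop:round}
Let $D$ and $D'$ be tournaments on $T$.
\begin{enumerate}
\item[(a)] If $D$ is a linear order, then $Q_D(T)=D$.
\item[(b)] Twins of $D$ are neighbors in $Q_D(T)$.
\item[(c)] $\Ex\,\delta(Q_D(T),Q_{D'}(T))\le302\,\delta(D,D')$.
\end{enumerate}
\end{proposition}

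Given a relaxed solution, we pass through the placements $Q_{D_0}(T),\dots,Q_{D_m}(T)$.
By (a) and (b) this executes all gates starting from $f_0$.
By (c) the expected number of swaps is at most $302$ times the relaxed cost.
Thus
\begin{equation}\label{eq:rel}
\rel(\sigma)\le\opt(\sigma)\le302\,\rel(\sigma).
\end{equation}
Lemma~\ref{lem:uncut} now gives Theorem~\ref{thm:chain}; we repeat the algorithm and keep the best result to get high probability.

\begin{corollary}\label{cor:dmla}
Dynamic minimum linear arrangement with unit swap cost has an $O(\sqrt{\log n})$-approximation algorithm.
\end{corollary}

\begin{proof}
Its optimum $c^*$ satisfies $c^*\ge m$.
Also $\opt(\sigma)\le2c^*$, because a distant pair can be brought together and then moved back.
Cut $\sigma$ into segments of $n^2$ pairs, solve each from $f_0$ by Theorem~\ref{thm:chain}, and return to $f_0$ between segments.
Any two placements are at most $n^2$ swaps apart.
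So the optima of the segments sum to at most $\opt(\sigma)+m$, and the returns cost at most $m$.
Each segment has size $O(n^2)$, so the total cost is $O(\sqrt{\log n})\cdot c^*$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:round}}

Part (a) is immediate.
For (b), twins $u\to v$ stay in the same call until one of them is the pivot.
If that is $u$, then $v$ has no in-neighbor in the right part, so it is the first token of that part.
The other case is symmetric.

For (c) we need two lemmas about a single tournament, and we write $Q$ for $Q_D$.
Conditioned on the pivot of $X$, the priority order on the rest of $X$ is uniform.
We use this in every induction.
Part (iii) below is a special case of an identity of Ailon and Mohri~\cite{AM}.

\begin{lemma}\label{lem:basic}
Let $X\subseteq T$ have $x\ge1$ tokens.
\begin{enumerate}
\item[(i)] For the pivot $p$ of $X$, we have $\Ex\max\{|X\cap\In(p)|,|X\cap\Out(p)|\}\le3x/4$.
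\item[(ii)] For $Z\subseteq X$, we have $\Ex\,\delta(Q(X),Q(X\setminus Z))\le2x|Z|$.
\item[(iii)] For $v\in X$, the expected number of tokens after $v$ in $Q(X)$ is $|X\cap\Out(v)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $\alpha$ tokens have out-degree at least their in-degree in $X$, and let $\beta=x-\alpha$.
The sum of the maxima over all $p$ is at most $\binom\alpha2+\binom\beta2+2\alpha\beta\le3x^2/4$.

(ii) By deleting tokens one at a time, we may assume $Z=\{v\}$.
If $v$ is the pivot, the distance is at most $x^2/2$.
Otherwise the two orders differ only in the part that contains $v$.
Induction and (i) give the bound $x/2+2\cdot3x/4=2x$.

(iii) Put $L=X\cap\In(v)$ and $R=X\cap\Out(v)$, and let $b$ be the number of arcs from $R$ to $L$.
By induction, the conditional expectation is $|R|$ for the pivot $v$, is $|R\cap\Out(p)|$ for a pivot $p\in L$, and is $|R|+|L\cap\Out(p)|$ for a pivot $p\in R$.
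These values sum to $|R|+(|L||R|-b)+(|R|^2+b)=x|R|$.
\end{proof}

\begin{lemma}\label{lem:sink}
For $v\in X$, we have $\Ex\,\delta\bigl(Q(X),\,Q(X\setminus\{v\})\circ v\bigr)\le151\,|X\cap\Out(v)|$.
\end{lemma}

\begin{proof}
Put $L=X\cap\In(v)$ and $R=X\cap\Out(v)$.
Pairs that contain $v$ contribute $|R|$ by Lemma~\ref{lem:basic}(iii).
It remains to show that $g(L,R):=\Ex\,\delta(Q(X),Q(X\setminus\{v\}))$ is at most $150|R|$.

Let $\nu=|L|+|R|$, and let $b$ be the number of arcs from $R$ to $L$.
Consider the following random step.
Pick $p\in L\cup R$ uniformly.
If $p\in L$, intersect both $L$ and $R$ with $\Out(p)$, and put $Z=R\cap\In(p)$.
If $p\in R$, intersect both with $\In(p)$, and put $Z=L\cap\Out(p)$.
Call the new pair $(L',R')$, with parameters $\nu'$ and $b'$.
Then
\begin{equation}\label{eq:step}
\Ex|Z|=2b/\nu,\qquad \Ex\bigl[|R|-|R'|\bigr]\ge b/\nu,\qquad \Ex\,\nu'\le3\nu/4,\qquad b'\le b.
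\end{equation}

Define $h(L,R)=\Ex\,\delta(Q(L)\circ Q(R),Q(L\cup R))$, and condition on the pivot $p$ of $L\cup R$.
Suppose that $p\in L$; the other case is symmetric.
With $A=L\cap\In(p)$, the two orders are
\[
Q(A)\circ p\circ Q(L')\circ Q(R'\cup Z)\qquad\text{and}\qquad Q(A\cup Z)\circ p\circ Q(L'\cup R').
\]
Pairs that meet $Z$ contribute at most $\nu|Z|$.
On the other pairs, replacing $Q(R'\cup Z)$ by $Q(R')$ and $Q(A\cup Z)$ by $Q(A)$ costs at most $4\nu|Z|$ in expectation, by Lemma~\ref{lem:basic}(ii).
What remains is $h(L',R')$.
Hence $h(L,R)\le10b+\Ex\,h(L',R')$.

Now consider $g$.
With probability $1/(\nu+1)$ the pivot of $X$ is $v$, and then $Q(X)=Q(L)\circ v\circ Q(R)$.
Otherwise $Q(X)$ and $Q(X\setminus\{v\})$ have the same pivot, and they differ only in the part $L'\cup R'\cup\{v\}$.
Hence $g(L,R)\le h(L,R)/\nu+\Ex\,g(L',R')$.

Iterate the random step until both sets are empty, and let $\nu_j,b_j$ be the parameters after $j$ steps.
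Summing only over indices with $\nu_j>0$, the two recurrences give
\[
g(L,R)\le10\,\Ex\sum_{i\le j}b_j/\nu_i .
\]
Put $q_j=b_j/\nu_j$.
By \eqref{eq:step}, $\Ex\sum_jq_j\le|R|$.
Since $b_j\le b_i$ for $i\le j$,
\[
b_j/\nu_i\le(7/8)^{j-i}q_j+q_i\cdot\mathbf 1\bigl[\nu_j>(7/8)^{j-i}\nu_i\bigr].
\]
Given the first $i$ steps, the last event has probability at most $(6/7)^{j-i}$, by \eqref{eq:step} and Markov's inequality.
Summing the two geometric series gives $g(L,R)\le10(8+7)|R|$.
\end{proof}

We now prove (c).
By the triangle inequality, we may assume that $D$ and $D'$ differ in one pair, with $v\to u$ in $D$ and $u\to v$ in $D'$.
We show by induction that $\Ex\,\delta(Q_D(X),Q_{D'}(X))\le302$ for every $X\supseteq\{u,v\}$.
Let $Z$ be the set of tokens $w\in X\setminus\{u,v\}$ for which exactly one of $w\to u$ and $w\to v$ holds.
\begin{enumerate}
\item If the pivot is in $Z$, it separates $u$ from $v$, and the two orders are equal.
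\item If the pivot is outside $Z\cup\{u,v\}$, the orders differ only in one part, and induction applies.
\item If the pivot is $u$, let $L$ and $R$ be its in- and out-neighbors in $X\setminus\{v\}$.
The orders are $Q(L\cup\{v\})\circ u\circ Q(R)$ and $Q(L)\circ u\circ Q(R\cup\{v\})$.
Compare them with $Q(L)\circ v\circ u\circ Q(R)$ and $Q(L)\circ u\circ v\circ Q(R)$, respectively.
By Lemma~\ref{lem:sink} and its mirror image, the expected distance is at most
\[
1+151\bigl(|L\cap\Out(v)|+|R\cap\In(v)|\bigr)=1+151|Z|.
\]
The pivot $v$ is symmetric.
\end{enumerate}
The average over all pivots is at most $\bigl(302(|X|-2-|Z|)+2+302|Z|\bigr)/|X|\le302$.
\qed

\section{Approximation: Paths and Circuit Orders}

A circuit usually has many linear extensions, and a router may use any of them.
In this section we show that on a path the choice matters little.

\begin{theorem}\label{thm:circuit}
Let $G$ be a path and $P$ a circuit order.
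Every linear extension $\sigma$ of $P$ satisfies $\opt(\sigma)=O(\log^2n)\cdot\opt(P)$.
Consequently, \textsc{Qubit Routing} has an $O(\log^2n\sqrt{\log N})$-approximation algorithm on these instances.
\end{theorem}

The algorithm applies Theorem~\ref{thm:chain} to an arbitrary linear extension.
By \eqref{eq:rel}, it suffices to bound $\rel(\sigma)$.

A \emph{run} from a placement $A$ to a placement $A'$ is a sequence of swaps and gates that turns $A$ into $A'$, where the tokens of each gate are adjacent when it occurs.
A \emph{listing} of a run is an ordering of its gates in which the gates on each token appear in the same order as in the run.
Let $c(\run)$ be the least number with the following property.
For every listing $s_1,\dots,s_m$ of the run $\run$, there are tournaments $D_0=A,D_1,\dots,D_m,D_{m+1}=A'$ such that the tokens of $s_i$ are twins in $D_i$ and $\sum_{i=1}^{m+1}\delta(D_{i-1},D_i)\le c(\run)$.

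\begin{proposition}\label{prop:merge}
If a run $\run$ with $K$ swaps is the concatenation of $\run^-$ and $\run^+$, then
\[
c(\run)\le c(\run^-)+c(\run^+)+O(\min\{n^2,K\log n\}).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:circuit}]
An optimal solution for $P$ gives a run $\run$ with $K=\opt(P)$ swaps.
As $P$ is a circuit order, $\sigma$ is a listing of $\run$, so $\rel(\sigma)\le c(\run)$.

A run without swaps has $c=0$, and a run that consists of one swap has $c=1$.
Cutting before and after the swap shows that any run with one swap has $c=O(\log n)$.
Now cut $\run$ recursively, halving the number of swaps each time, until one swap is left in each piece.
Level $j$ has at most $2^j$ cuts.
The levels with $2^j\le K/n^2$ cost $O(2^jn^2)$ each, which sums to $O(K)$.
There are $O(\log n)$ other levels.
Each of them costs $O(K\log n)$, and so do the final pieces together.
Thus $c(\run)=O(K\log^2n)$.
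\end{proof}

To prove Proposition~\ref{prop:merge}, we let each gate of $\run^+$ be represented by a token from its past.
The next lemma chooses representatives that change rarely.

\subsection{Choosing representatives}

Let $H$ be an acyclic digraph, possibly with parallel arcs, whose set of sources is $T$.
Suppose that its arcs are partitioned into directed paths, called \emph{wires}, one starting at each source.
Arcs have lengths $\ell\ge0$, and each source $c$ has an offset $\kappa_c>0$.
Let $\Lambda$ be the sum of all lengths and offsets.
Let $\rho(c,x)$ be $\kappa_c$ plus the length of a shortest directed path from $c$ to $x$, or $\infty$ if there is none.

\begin{lemma}\label{lem:retract}
There is a map $\psi\colon V(H)\to T$ such that every $x$ is reachable from $\psi(x)$ and
\[
\sum_{\text{arcs }(x,y):\ \psi(x)\ne\psi(y)}\bigl(\rho(\psi(x),x)+\rho(\psi(y),y)\bigr)=O(\Lambda\log n).
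\]
\end{lemma}

\begin{proof}
Let $p=\lceil\ln n\rceil$.
For $z\in(0,\infty]^T$ with some finite entry, put
\[
w_c=z_c^{-(p+1)},\qquad W=\sum_cw_c,\qquad U=\sum_cz_c^{-p},\qquad \Phi(z)=U^{-1/p}.
\]
Then $\Phi(z)\le\min_cz_c$.
The power mean inequality gives $W\ge n^{-1/p}U^{1+1/p}\ge U^{1+1/p}/3$.
Let $\eta_c$ be independent exponential variables of mean one, and let $\chi(z)$ be the $c$ that minimizes $\eta_c/w_c$.
It equals $c$ with probability $w_c/W$, and it does not change when $z$ is scaled.

Let $z'\le z$ coordinatewise, and use primes for the quantities of $z'$.
We claim that
\begin{equation}\label{eq:clock}
\Ex\bigl[z'_{\chi(z')}\cdot\mathbf 1[\chi(z')\ne\chi(z)]\bigr]\le3(p+1)\bigl(\Phi(z)-\Phi(z')\bigr).
\end{equation}
If $\eta_c/w_c<\eta_b/w'_b$ for all $b\ne c$, then $\chi(z)=\chi(z')=c$.
This event has probability at least $w_c/W'$.
So $\Pr[\chi(z')=c\ne\chi(z)]\le(w'_c-w_c)/W'$.
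For finite $z'_c$ we also have
\[
z'_c(w'_c-w_c)\le\int_{w_c}^{w'_c}w^{-1/(p+1)}\,dw=\frac{p+1}{p}\bigl((z'_c)^{-p}-z_c^{-p}\bigr).
\]
Hence the left side of \eqref{eq:clock} is at most
\[
\frac{p+1}{p}\cdot\frac{U'-U}{W'}\le\frac{3(p+1)}{p}\int_U^{U'}t^{-1-1/p}\,dt=3(p+1)\bigl(\Phi(z)-\Phi(z')\bigr).
\]

Let $\rho_x=(\rho(c,x))_{c\in T}$, and put $\psi(x)=\chi(\rho_x)$.
For an arc $(x,y)$ of length $\ell$, let $z=(1+\ell/\Phi(\rho_x))\rho_x$.
Then $z_c\ge\rho(c,x)+\ell\ge\rho(c,y)$ for all $c$.
Moreover, $\chi(z)=\psi(x)$ and $\Phi(z)=\Phi(\rho_x)+\ell$.
By \eqref{eq:clock},
\[
\Ex\bigl[\rho(\psi(y),y)\cdot\mathbf 1[\psi(x)\ne\psi(y)]\bigr]\le3(p+1)\bigl(\Phi(\rho_x)+\ell-\Phi(\rho_y)\bigr).
\]
The right side telescopes along each wire, and $\Phi(\rho_c)=\kappa_c$ at a source $c$.
So for some outcome, the terms $\rho(\psi(y),y)$ in the lemma sum to at most $3(p+1)\Lambda$.

Along a stretch of a wire on which $\psi$ is constant, $\rho(\psi(x),x)$ grows by at most the length of the stretch.
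So the terms $\rho(\psi(x),x)$ sum to at most $3(p+1)\Lambda+\Lambda$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:merge}}

We may assume $K\ge1$.
Call the swaps and gates of $\run^-$ \emph{early} and those of $\run^+$ \emph{late}.
Let $M$ be the placement between the two parts.
Fix a listing $s_1,\dots,s_m$ of $\run$.
It induces listings of $\run^-$ and $\run^+$, and we take tournaments for them as in the definition of $c$.
By repeating tournaments, we index both sequences by $0,\dots,m+1$.
This gives $D_i^-$, leading from $A$ to $M$, and $D_i^+$, leading from $M$ to $A'$.
The tokens of $s_i$ are twins in $D_i^-$ if $s_i$ is early, and in $D_i^+$ if it is late.

Let $a_v$ be the largest index of an early gate on token $v$, or $0$ if there is none.
We say that $v$ is \emph{early at step $i$} if $i\le a_v$, and \emph{late at step $i$} otherwise.
On each token the early gates are listed before the late ones.
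So both tokens of $s_i$ are early at step $i$ if $s_i$ is early, and both are late if $s_i$ is late.

Let $D_i$ agree with $D_i^-$ on pairs of early tokens and with $D_i^+$ on pairs of late tokens.
Then $D_0=A$ and $D_{m+1}=A'$.
It remains to orient the \emph{mixed} pairs.

A pair $\{u,v\}$ with $a_u<a_v$ is mixed at the steps $a_u+1,\dots,a_v$.
List its orientations at these steps, add its orientation in $M$ at both ends, and call the number of changes in this list its \emph{mixed cost}.
Since $D^-_{m+1}=M=D^+_0$, the triangle inequality gives
\[
\sum_i\delta(D_{i-1},D_i)\le c(\run^-)+c(\run^+)+(\text{total mixed cost}).
\]
If we orient every mixed pair from its early token to its late token, then the twin conditions hold and the total mixed cost is at most $n^2$.
We now give a second rule, of cost $O(K\log n)$.

\subsubsection*{The rule}

Let $H$ have the tokens and the late gates as vertices.
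The wire of $u$ starts at $u$ and visits the late gates on $u$ in order.
The length of an arc of this wire is the number of swaps of $u$ in $\run^+$ between its two ends, where a source stands for the start of $\run^+$.
Let $k(c)$ be the number of early swaps that involve $c$, and put $\kappa_c=k(c)+K/n$.
Then $\Lambda\le3K$.
Take $\psi$ from Lemma~\ref{lem:retract}, and note that $\psi(c)=c$ for every source $c$.

Let $u$ be late and $v$ early at step $i$.
The \emph{representative} of $u$ is $\psi(x)$, where $x$ is the last late gate on $u$ of index at most $i$, or $x=u$ if there is none.
The representative is late at step $i$, because it is $u$ or it has a late gate of index at most $i$.
In particular, it is not $v$.
Let $s$ be the first early gate on $v$ of index at least $i$.
We put $u\to v$ in $D_i$ exactly when the representative of $u$ precedes $v$ at the moment when $\run$ executes $s$.

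If $s_i$ is late, its two tokens have the same representative.
If $s_i$ is early, its two tokens both use $s=s_i$; at that moment they are neighbors, and neither is a representative.
In both cases they are twins in $D_i$.

\subsubsection*{The cost}

Divide each wire into \emph{stretches}, the maximal parts on which $\psi$ is constant.
Fix $u,v$ with $a_u<a_v$.
Let $c_0=u,c_1,\dots,c_r$ be the values of $\psi$ on the first stretch of $u$ and on its later stretches that begin at a gate of index at most $a_v$.
Let $\mu_j$ record whether $c_j$ precedes $v$ in $M$.
In the list that defines the mixed cost, insert $\mu_j$ before and after the steps that belong to the $j$-th stretch.
This cannot reduce the number of changes.

During the $j$-th stretch we read the relative order of $c_j$ and $v$ at nondecreasing moments of $\run^-$.
Together with the two copies of $\mu_j$, this causes at most twice as many changes as there are early swaps of $c_j$ with $v$.
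Summed over $v$, a stretch with value $c$ costs at most $2k(c)\le2\kappa_c$.
A first stretch is paid for by $\Lambda$.
A later stretch, beginning at $y$, is paid for by $\rho(\psi(y),y)$.
By Lemma~\ref{lem:retract}, the total is $O(K\log n)$.

The other changes are from $\mu_{j-1}$ to $\mu_j$, and finally from $\mu_r$ to $\mu_0$.
The final change can occur only if one of the former does.
So it suffices to consider an arc $(x,y)$ with $y=s_i$ and $\psi(x)\ne\psi(y)$, and to count the tokens $v$ that are early at step $i$ and lie between $\psi(x)$ and $\psi(y)$ in $M$.

Take a shortest path from $\psi(x)$ to $x$ and extend it by $(x,y)$.
Take also a shortest path from $\psi(y)$ to $y$.
At each moment of $\run^+$ up to $y$, each path follows the wire of some token, its \emph{carrier}.
All gates on the paths have index at most $i$, so none of them involves $v$.
Thus $v$ is never a carrier.
When a carrier is replaced at a gate, the old and the new carrier are neighbors, so they lie on the same side of $v$.
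The two carriers start on opposite sides of $v$, and at $y$ they are on the same side.
Hence $v$ is swapped with a carrier at some moment.

Each such swap adds one to the length of a path, and it determines $v$.
So the number of tokens $v$ is at most $\rho(\psi(x),x)+\ell(x,y)+\rho(\psi(y),y)$.
By Lemma~\ref{lem:retract}, these numbers sum to $O(K\log n)$.
\qed

\section{Depth Approximation: Lattices}

In this section we leave the path and minimize the depth.
Fix positive integers $d$ and $\lambda$; hidden constants may depend on them.
A \emph{box} is a product of $d$ intervals of integers, with the $\ell_\infty$ distance.
We call $G$ a \emph{lattice} if it is given with a surjection $\pi$ from $V$ onto a box $B$ such that
\begin{itemize}
\item every fiber of $\pi$ has at most $\lambda$ vertices,
\item the ends of every edge have images at distance at most $\lambda$, and
\item vertices whose images are at distance at most $1$ are at distance at most $\lambda$ in $G$.
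\end{itemize}
Grids with arbitrary side lengths are lattices.
So are rectangular patches of the hexagonal and heavy-hex lattices, where $\pi$ groups the vertices into squares of constant size.

\begin{theorem}\label{thm:depth}
\textsc{Minimum-Depth Qubit Routing} on lattices has a $(\log N)^{O(d)}$-approximation algorithm.
\end{theorem}

Let $\Delta^*$ be the optimal depth, and note that $\Delta^*=O(nm)$.
The notation $\tilde O$ hides factors $(\log N)^{O(d)}$.
For a box $B'$ with sides $a_1,\dots,a_d$, put $\vol_{B'}(r)=\prod_i\min\{r,a_i\}$.
A ball of radius $r\ge1$ in $G$ has $O(\vol_B(r))$ vertices.

We first choose a time for each gate by linear programming, and then choose positions by a random embedding.
The embedding needs free space, but the device is full.
We create the space by running a small part of the circuit at a time and treating all other tokens as blanks.

\subsection{Choosing the times}

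A \emph{timetable} of length $\Delta$ is a map $\tau\colon S\to\{1,\dots,\Delta\}$ that is strictly increasing along the gates of each token.
Its \emph{space-time graph} $\Gamma$ has the vertex set $T\times\{0,\dots,\Delta\}$.
It joins $(u,j)$ to $(u,j+1)$, and it joins $(u,\tau(s))$ to $(v,\tau(s))$ for each gate $s$ with $\varphi(s)=\{u,v\}$.
The sets $T\times\{j\}$ are its \emph{rows}.
A timetable is \emph{sparse for $B'$} if, for all $r\ge1$, every ball of radius $r$ in $\Gamma$ contains $O(\vol_{B'}(r))$ vertices of each row.

\begin{lemma}\label{lem:lp}
We can compute a timetable of length $\Delta\le\Delta^*$ that is sparse for $B$.
\end{lemma}

\begin{proof}
Use a real variable $t(s)\ge1$ for each gate.
Join consecutive gates $s\prec s'$ on a token by an undirected edge of length $t(s')-t(s)$, and require this length to be at least $1$.
Let $d_t(s,u)$ be the distance from $s$ to the nearest gate on $u$, possibly infinite.
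For every gate $s$ and every positive integer $r$ up to the longest side of $B$, require
\begin{equation}\label{eq:spread}
\sum_{u\in T}\max\{0,\,r-d_t(s,u)\}\le C\,r\,\vol_B(r),
\end{equation}
where $C$ is a large constant.
Minimize $\max_st(s)$.
Each $d_t(s,u)$ is a minimum of linear functions of $t$, so this is a linear program.
Shortest paths give a separation oracle, so we can solve it in polynomial time.

The round numbers of an optimal schedule are feasible.
Indeed, tokens move at most one edge per round, so two gates joined by an edge of length $\ell\ge1$ are executed within distance $O(\ell)$ in $G$.
If $d_t(s,u)\le r$, some gate on $u$ is therefore executed within $r$ rounds and distance $O(r)$ of $s$.
So $u$ is within distance $O(r)$ of $s$ in round $t(s)$.
Only $O(\vol_B(r))$ tokens can be that close, which gives \eqref{eq:spread}.

Take an optimal solution $t$ and put $\tau=\lceil t\rceil$.
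This is a timetable of length at most $\Delta^*$.
For consecutive gates on a token, $t(s')-t(s)\le2(\tau(s')-\tau(s))$.
Suppose that a ball of radius $r\in\mathbb N$ around $(v,j)$ contains a vertex of another token.
Then it contains $(v,\tau(s))$ for some gate $s$ on $v$, and every token $u$ that it meets has $d_t(s,u)\le4r$.
By \eqref{eq:spread} with $8r$ in place of $r$, there are $O(\vol_B(r))$ such tokens.
If $8r$ exceeds the longest side of $B$, this bound is trivial.
\end{proof}

\subsection{Routing inside a box}

In this subsection, $B'\subseteq B$ is a box with longest side $a$, and $\vol=\vol_{B'}$.
We consider a circuit on the tokens of $\pi^{-1}(B')$, with a timetable of length $\Delta\le\Delta^*$ that is sparse for $B'$.

\begin{proposition}\label{prop:box}
We can execute this circuit in $\tilde O(\Delta+a)$ rounds and return all tokens to their initial positions.
The schedule touches only vertices whose images are within distance $\lambda^2$ of $B'$.
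\end{proposition}

We use two known results.
First, any permutation on a $d$-dimensional grid with longest side $a$ can be routed in $O(a)$ rounds of swaps, and the routing can be found in polynomial time~\cite{ACG}.
Second, given a metric space on $\nu$ points and $r>0$, one can find $O(\log\nu)$ partitions into parts of diameter $O(r\log\nu)$ such that every ball of radius $r$ lies inside one of the parts~\cite{AP,Bartal}.
We call these partitions an \emph{$r$-cover}.
Infinite distances are allowed, by treating each component separately.

\begin{lemma}\label{lem:move}
Each of the following can be done while touching only the vertices allowed in Proposition~\ref{prop:box}, with all other tokens ending where they began.
\begin{enumerate}
\item[(a)] Take disjoint pairs of vertices in $\pi^{-1}(B')$, each with images at distance at most $\ell$, where $\ell\ge1$.
In $O(\ell^{d+1})$ rounds we can exchange the tokens of every pair, or execute a gate on every pair and put its tokens back.
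\item[(b)] In $O(a)$ rounds we can perform any permutation of the tokens on $\pi^{-1}(B')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Join each pair by a path of length $O(\ell)$ in $G$ that follows a shortest path between the images in $B'$.
One pair can be handled along its path in $O(\ell)$ rounds.
Each path meets $O(\ell^d)$ others.
Color the paths greedily so that paths of one color are disjoint, and handle one color at a time.

(b) Every permutation is a product of two involutions, so it suffices to perform disjoint exchanges.
Those inside a fiber are covered by (a).
Split the others greedily into $2\lambda$ classes so that no fiber meets two exchanges of one class.
For a given class, select one vertex in each fiber, including the ends of its exchanges.
Identify the selected vertices with the grid on $B'$, and route by~\cite{ACG}.
Each grid round takes $O(1)$ rounds by (a).
\end{proof}

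Choose large constants $C_1,C_2,C_3$ in this order, and put
\[
k=\lceil C_1\log N\rceil,\qquad K=C_2k^2\log N,\qquad n_0=\frac{|B'|}{C_2k},\qquad w=\Bigl\lfloor\frac{a}{C_3k\log N}\Bigr\rfloor .
\]
If $w=0$, then $a=O(\log^2N)$, and Proposition~\ref{prop:box} follows by applying Lemma~\ref{lem:move}(a) once for each row.
So assume $w\ge1$.
Cut each line of $B'$ in the direction of a longest side into segments of $2k$ to $4k$ points, called \emph{cells}.

\begin{lemma}\label{lem:embed}
Let $U$ be a set of at most $n_0$ tokens, and let $Y=U\times\{0,\dots,\Delta\}$.
We can find a map $F\colon Y\to B'$ such that vertices adjacent in $\Gamma$ have images at distance $O(\log^6N)$, and each cell receives fewer than $k$ vertices of each row.
\end{lemma}

\begin{proof}
Give $Y$ the distances of $\Gamma$.
The \emph{scales} are the powers of two in $[1,a]$.
For each scale $r$, take an $(r/h)$-cover of $Y$, where $h=O(\log N)$ is so large that all its parts have diameter less than $r$.
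For each part $Z$ of each partition at scale $r$, draw $\xi_Z\in[0,1]^d$ uniformly and independently, and put
\[
\theta_Z(y)=\min\{r/h,\ \mathrm{dist}(y,Y\setminus Z)\}.
\]
This function is $1$-Lipschitz and vanishes outside $Z$.
Define $\tilde F(y)=Kh\sum_Z\theta_Z(y)\,\xi_Z$.
There are $O(\log^2N)$ partitions, so $\tilde F$ is $O(\log^6N)$-Lipschitz.

To obtain $F$, round each coordinate down and reduce the $i$-th one modulo the side length $a_i$.
Then map the residues $0,1,\dots,a_i-1$ to the positions $1,3,5,\dots,6,4,2$ of that side.
Cyclically consecutive residues go to positions at distance at most two, so the first property holds.

Fix a row, a cell, and distinct vertices $y_1,\dots,y_j$ of $Y$ in that row, where $0\le j<k$.
For another such vertex $y$, let $r(y)$ be the largest scale that does not exceed any of the distances from $y$ to $y_1,\dots,y_j$.
Some part $Z$ at scale $r=r(y)$ contains the ball of radius $r/h$ around $y$, and it contains no $y_i$.
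Thus $\xi_Z$ does not affect $F(y_1),\dots,F(y_j)$, while it adds $Kr\xi_Z$ to $\tilde F(y)$.
Condition on all the other random vectors.
The $i$-th coordinate of $F(y)$ takes any given value with probability at most $1/(Kr)+1/a_i\le2/\min\{Kr,a_i\}$.
So $F(y)$ lies in the cell with conditional probability at most
\[
4k\cdot2^d/\vol(Kr(y)).
\]

We sum this bound over $y$.
If $Kr\le a$, then $r$ is not the largest scale, so each $y$ with $r(y)=r$ is within distance $2r$ of some $y_i$.
By sparsity there are $O(k\,\vol(r))$ such vertices.
Since $\vol(Kr)\ge K\vol(r)$, they contribute $O(k^2/K)$.
If $Kr>a$, then $\vol(Kr)=|B'|$, and all these scales together contribute $O(kn_0/|B'|)$.
The sum is $O(k^2\log N/K+kn_0/|B'|)$, which is at most $1/2$ by the choice of $C_2$.

By induction on $j$, the expected number of ordered $k$-tuples of distinct vertices of the row that fall in the cell is at most $2^{-k}$.
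There are $N^{O(1)}$ rows and cells, so the second property holds with high probability by the choice of $C_1$.
We check it, and we redraw if it fails.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:box}]
Cut the times into \emph{windows} $\{j_0+1,\dots,j_0+w\}$, and treat the windows in order.
The \emph{local cone} of a gate $s$ in a window is the set of tokens of the gates $s'\preceq s$ in that window.
Let $u\in\varphi(s)$ and let $v$ be in the local cone.
Then $(v,j_0)$ and $(u,j_0)$ are at distance at most $3w$ in $\Gamma$: we go forward in time to $s$, using at most $w$ gate edges on the way, and then back along $u$.

Take a $3w$-cover of row $j_0$, and identify that row with the set of tokens.
Every local cone lies inside one of the parts.
Since $\vol(r)\le r|B'|/a$, sparsity shows that each part has $O(w|B'|\log N/a)$ tokens.
This is at most $n_0$ by the choice of $C_3$.
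Merge the parts of each partition greedily into $O(k)$ \emph{groups} of at most $n_0$ tokens.

For each of the $O(k\log N)$ groups $U$ in turn, we execute all remaining gates of the window whose local cone lies in $U$.
The predecessors of such a gate are either executed already or among these gates.
Take $F$ from Lemma~\ref{lem:embed}.
At time $j$ of the window, we keep each $u\in U$ on a vertex over the cell that contains $F(u,j)$.
Lemma~\ref{lem:move}(b) establishes this for the first time of the window.
The gates of time $j$ are disjoint, and the tokens of each are at distance $O(\log^6N)$.
So Lemma~\ref{lem:move}(a) executes them in $\tilde O(1)$ rounds.

Now we pass from $j$ to $j+1$.
There are at least $2k$ vertices over each cell.
Fewer than $k$ of them hold tokens of $U$, and fewer than $k$ tokens of $U$ are due there at time $j+1$.
So we can give the tokens of $U$ distinct destinations that now hold tokens outside $U$.
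The move is then a set of disjoint exchanges at distance $O(\log^6N)$, and it takes $\tilde O(1)$ rounds.

A group takes $O(a)+\tilde O(w)=\tilde O(w)$ rounds, and there are at most $\Delta/w+1$ windows.
Finally, Lemma~\ref{lem:move}(b) restores the initial placement.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:depth}}

It remains to remove the additive term $a$.
The \emph{cone} of a gate $s$ is the set of tokens of all gates $s'\preceq s$.
Let $R$ be the largest diameter, in $B$, of the initial positions of a cone.
Every token of the cone is linked to $s$ by a sequence of gates in increasing rounds in which consecutive gates share a token.
So it starts within distance $O(\Delta^*)$ of the edge on which an optimal schedule executes $s$.
Hence $R=O(\Delta^*)$.

Take the timetable of Lemma~\ref{lem:lp}, and put $b=\max\{\Delta,R,3\lambda^2\}=O(\Delta^*)$.
Tile $B$ by boxes of side $b$, truncated at the boundary.
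Enlarge each tile by $b$ in every direction within $B$, and call the result a \emph{block}.
Every cone starts inside some block.
Color the blocks by the indices of their tiles modulo $4$.
There are $4^d$ colors, and blocks of one color are at distance more than $b$ from each other.

We treat the colors in turn.
In all blocks $B'$ of the current color simultaneously, we apply Proposition~\ref{prop:box} to the remaining gates whose cones start inside $B'$.
This respects $P$, because a predecessor of a gate has a cone contained in that of the gate.
The schedules of different blocks touch disjoint sets of vertices.

The restricted timetable is sparse for $B'$.
For $r\le b$ this holds because $\vol_{B'}(r)=\vol_B(r)$ and deleting gates does not decrease distances in $\Gamma$.
For $r>b$ it holds because the block has at most $\lambda|B'|\le3^d\lambda\,\vol_{B'}(r)$ tokens.
The total depth is $4^d\cdot\tilde O(\Delta+3b)=\tilde O(\Delta^*)$.
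\qed

\section{Hardness: Grids and Chains}

We record why Theorem~\ref{thm:chain} has no analogue on grids.
The proof is a simple amplification of the familiar connection with subgraph isomorphism~\cite{Siraichi}.

\begin{proposition}\label{prop:hard}
For every fixed $\varepsilon>0$, \textsc{Qubit Routing} is NP-hard to approximate within $N^{1-\varepsilon}$ when $G$ is a square grid and $P$ is a chain.
\end{proposition}

\begin{proof}
Deciding whether a given tree is a subgraph of the two-dimensional grid is NP-complete~\cite{BC}.
For a tree with $h$ vertices, let $G$ be the $h\times h$ grid, so that $n=h^2$.
The tokens are the vertices of the tree together with dummies.
The chain repeats the list of tree edges $n^c$ times, for a constant $c$.
If the tree is a subgraph of the grid, it fits into $G$, and at most $n^2$ swaps reach a placement in which all gates can be executed.
Otherwise each repetition needs a swap between its first and last gates, so at least $n^c$ swaps are needed.
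Since $N\le2n^{c+1}$, the gap $n^{c-2}$ exceeds $N^{1-\varepsilon}$ for large $c$.
\end{proof}

\section{Concluding Remarks}

We have shown that every circuit can be routed within a polylogarithmic factor of its own optimum, in the number of swaps on a path and in depth on a lattice.
The results on paths also hold when the initial placement is chosen freely: we omit $D_0$ in Lemma~\ref{lem:uncut} and start from $Q_{D_1}(T)$.
Theorem~\ref{thm:depth} uses the given initial placement, and its exponent is too large for practical use.

Several questions remain.
We do not know whether the factor $O(\log^2n)$ in Theorem~\ref{thm:circuit} can be replaced by a constant.
Our methods do not cover posets in which gates on a common token are incomparable, as happens with commuting gates.
It is also open whether depth and total gate count can be approximated by a single schedule.

\end{document}
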